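\documentclass[11pt,journal,onecolumn,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\ACDoF}{\mathrm{ACDoF}}

\begin{document}

\title{A Short Proof of the Degrees of Freedom of Over-the-Air Computation with Two Transmitters and Two Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over-the-air computation (AirComp) of a sum is considered in a multiple-input multiple-output (MIMO) Gaussian network with $M_1,M_2$ antennas at two transmitters and $N_1,N_2$ antennas at two receivers. Dong, Sun, and Jafar showed that a generic network has $\min\{M_1,M_2,N_1,N_2,\frac13\max\{M_1+M_2,N_1+N_2\}\}$ AirComp degrees of freedom (DoF). A short, self-contained proof of their theorem is given. Achievability follows from a rank criterion applied to one fixed repetition code, without packing subnetworks. The converse moves part of the noise to the transmitters and then needs only elementary entropy inequalities. The proof covers both time-varying and time-invariant generic channels, and it yields their theorem for single-input single-output (SISO) channels in a few lines.
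\end{abstract}

\section{Introduction}

\subsection{AirComp for Two Receivers}

A wireless channel adds the signals sent over it, so a receiver can learn a sum without learning its terms \cite{NG}. With one receiver, it is enough for each transmitter to invert its own link. With two receivers that want the same sum, a transmitter cannot in general invert both of its links at once. Dong, Sun, and Jafar \cite{DSJ} determined the cost of this conflict. Over a generic MIMO network, the number of sums per channel use that both receivers can estimate to within the noise level is
\begin{align}\label{eq:dstar}
d^\star\triangleq\min\Bigl\{M_1,M_2,N_1,N_2,\tfrac13\max\{M_1+M_2,N_1+N_2\}\Bigr\}.
\end{align}

The proof in \cite{DSJ} is, to our knowledge, the only one available. For achievability, it fills the network with three types of subnetworks, whose multiplicities are chosen by a case analysis. Codes for the three types are assembled to show that four determinants, built from a null-space projector, are not identically zero. A dual packing treats networks with more transmit than receive antennas. The converse relies on an invertibility bound, whose proof uses an inequality from \cite{WSJ} to control the noise left after the channel is inverted.

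\subsection{Summary of Results}

We prove the same theorem (Theorem~\ref{thm:mimo}) from two observations.

The first is a rank criterion (Lemma~\ref{lem:rank}). Imagine that one transmitter is split into two independent copies, each heard by only one receiver. If the receivers together can separate the three resulting signals, whichever transmitter is split, then each receiver alone can compute the sum in the actual network. The criterion involves no receive filters and no alignment constraints. It is verified by giving each unknown its own receive antenna (Lemma~\ref{lem:witness}). This replaces the subnetworks, their codes, the case analysis, and the projector.

The second is that the receiver noise can be regarded as originating in part at the transmitters. Each noisy input then reveals its own source to within the noise level, and the invertibility bound is no longer needed (Lemma~\ref{lem:converse}).

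Time-invariant channels are included by conjugating the signals in one channel use. The same step proves the SISO theorem of \cite{DSJ} (Theorem~\ref{thm:siso}) without a separate construction over the reals.

\subsection{Related Work on Multiple-Receiver Computation}

Both theorems are due to \cite{DSJ}. From that paper we retain the use of three channel uses, the goal of presenting one effective channel to both receivers and inverting it at the transmitters, and the verification of a generic rank at a single channel realization. Our repetition code extends its transmission pattern for time-varying SISO channels. Network decomposition and function alignment were developed earlier for finite-field networks by Goela, Suh, and Gastpar \cite{GSG,SGG}. The entropy count that produces the factor $1/3$, both here and in \cite{DSJ}, appears for those networks in \cite[Theorem~2]{SGG}.

Several other steps are known devices. Reversing a sum network by transposing its linear code appears in \cite[Lemma~6]{RD}. Choosing a common non-root of several determinants is standard in network coding \cite{KM}. Conjugating one channel use is familiar from \cite{Alamouti} and is an instance of asymmetric complex signaling \cite{CJW}, which \cite{DSJ} applies to time-invariant SISO channels. Splitting Gaussian noise into independent parts is the usual degradedness argument for broadcast channels \cite[Ch.~15]{CT}.

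\subsection{Notation}

The transpose, entrywise conjugate, conjugate transpose, and operator norm of a matrix $A$ are $A^T$, $\overline{A}$, $A^\dagger$, and $\|A\|$. Differential entropy is $h(\cdot)$. For functions of the signal-to-noise ratio $\rho$, the relations $\alpha\lesssim\beta$ and $\beta\gtrsim\alpha$ mean that $\alpha-\beta$ is bounded above as $\rho\to\infty$.

\section{Problem Formulation}

We use the model of \cite{DSJ}. In channel use $\nu\in\mathbb{N}$, Tx-$i$ sends $x_i(\nu)\in\C^{M_i}$ and Rx-$j$ observes
\begin{align}
y_j(\nu)=H_{j1}(\nu)x_1(\nu)+H_{j2}(\nu)x_2(\nu)+z_j(\nu)\in\C^{N_j},\qquad i,j\in\{1,2\}.
\end{align}
The noise entries are i.i.d.\ $\CN(0,1/\rho)$. Let $H(\nu)$ be the $(N_1+N_2)\times(M_1+M_2)$ matrix with blocks $H_{ji}(\nu)$. The realization $\mathscr{H}=\{H(\nu)\}_{\nu\in\mathbb{N}}$ is known to all nodes. Tx-$i$ holds a source vector $s_i\sim\CN(0,\sigma_s^2I_K)$, and both receivers want $f=s_1+s_2$. The two sources and the noise are mutually independent.

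\begin{definition}[Computation Code]
Let $x_i$ and $y_j$ denote the inputs and outputs stacked over channel uses $1,\dots,N$. A $(K,N)$ \emph{computation code} consists of measurable encoders $s_i\mapsto x_i$ with $\E\|x_i\|^2\le N$, and measurable decoders $y_j\mapsto\hat f_j$. Its mean-squared error is $\mathrm{MSE}=\sum_{j}\E\|f-\hat f_j\|^2$.
\end{definition}

\begin{definition}[AirComp DoF]
The pair $(K,N)$ is \emph{feasible} on $\mathscr{H}$ if there are $(K,N)$ computation codes, one for each $\rho$, with $\mathrm{MSE}=O(1/\rho)$ as $\rho\to\infty$. The supremum of $K/N$ over feasible pairs is $\ACDoF(\mathscr{H})$.
\end{definition}

A random channel $\mathcal{H}$ is called \emph{generic} in either of the following cases.
\begin{itemize}
\item \emph{Time-varying:} all entries of all the matrices $H(\nu)$ are i.i.d.\ with a distribution that has no atoms.
\item \emph{Time-invariant:} $H(\nu)=H$ for every $\nu$, where the entries of $H$ are i.i.d.\ with a density on $\C$.
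\end{itemize}
The MIMO proof in \cite{DSJ} uses independence across channel uses, as in the first case. That paper also assumes that the coefficients are bounded away from zero and infinity, which we do not need.

\section{Results}

\subsection{SISO Setting}

\begin{theorem}[{\cite[Theorem~1]{DSJ}}]\label{thm:siso}
Let $M_1=M_2=N_1=N_2=1$. If all channel coefficients are nonzero and
\begin{align}
\gamma(\nu)\triangleq\frac{H_{11}(\nu)H_{22}(\nu)}{H_{12}(\nu)H_{21}(\nu)}\notin\mathbb{R}\qquad\text{for all }\nu,
\end{align}
then $\ACDoF(\mathscr{H})=2/3$.
\end{theorem}

\subsection{MIMO Setting}

\begin{theorem}[{\cite[Theorem~2]{DSJ}}]\label{thm:mimo}
For all positive integers $M_1,M_2,N_1,N_2$ and every generic channel $\mathcal{H}$, almost surely $\ACDoF(\mathcal{H})=d^\star$, with $d^\star$ as in \eqref{eq:dstar}.
\end{theorem}

Theorem~\ref{thm:mimo} is the main result and is proved in Section~\ref{sec:mimo}. Theorem~\ref{thm:siso} is derived from the same lemmas in Section~\ref{sec:siso}.

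Beyond linear algebra and the basic rules for entropy, two textbook facts are used. First, a nonzero polynomial is almost surely nonzero when its arguments are independent and have no atoms, or when they are real and have a joint density. Second, the Gaussian distribution maximizes entropy for a given second moment \cite[Ch.~8]{CT}. Hence, for a random vector $u\in\C^k$ and any estimate $\varphi(v)$ of it,
\begin{align}\label{eq:maxent}
h(u\mid v)\le h\bigl(u-\varphi(v)\bigr)\le k\log\Bigl(\frac{\pi e}{k}\,\E\|u-\varphi(v)\|^2\Bigr).
\end{align}

\section{MIMO Generic Network: Proof of Theorem~\ref{thm:mimo}}\label{sec:mimo}

\subsection{Proof of Achievability}\label{sec:ach}

We compute $K=3d^\star$ sums in $N=3$ channel uses. In the third channel use, let every node conjugate what it sends or receives. This preserves the power and the noise distribution, and the effective channel matrices become
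\begin{align}
\bigl(\tilde H(1),\tilde H(2),\tilde H(3)\bigr)=\bigl(H(1),H(2),\overline{H(3)}\bigr).
\end{align}
The conjugation matters only in the time-invariant case. Let $\tilde H_{ji}=\mathrm{diag}(\tilde H_{ji}(1),\tilde H_{ji}(2),\tilde H_{ji}(3))$. It suffices to find matrices $E_i,D_j$, independent of $\rho$, such that
\begin{align}\label{eq:goal}
D_j\tilde H_{ji}E_i=I_K,\qquad i,j\in\{1,2\}.
\end{align}
Indeed, Tx-$i$ then sends $\mu E_is_i$, with a constant $\mu>0$ small enough for the power constraint. Rx-$j$ applies $D_j/\mu$ and obtains $f$ plus noise of variance $O(1/\rho)$.

Transposing \eqref{eq:goal} gives the same equations for the network with channel matrices $H(\nu)^T$. That network is also generic, and its transmitters and receivers are interchanged. We may therefore assume that $N_1+N_2\ge M_1+M_2$, so that
\begin{align}\label{eq:K}
K=\min\{3M_1,3M_2,3N_1,3N_2,N_1+N_2\}\ge2.
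\end{align}

\begin{lemma}[Rank Criterion]\label{lem:rank}
Let $U_1,U_2$ be matrices with $K$ columns, and put $G_{ji}=\tilde H_{ji}U_i$. If both
\begin{align}
\Phi_1=\begin{bmatrix}G_{11}&0&G_{12}\\0&G_{21}&G_{22}\end{bmatrix}
\quad\text{and}\quad
\Phi_2=\begin{bmatrix}G_{12}&0&G_{11}\\0&G_{22}&G_{21}\end{bmatrix}
\end{align}
have full column rank, then \eqref{eq:goal} has a solution.
\end{lemma}

\begin{proof}
Since $\Phi_1$ has a left inverse, we can solve $[\,P_1,\,-P_2\,]\,\Phi_1=[\,I_K,\,-I_K,\,0\,]$. This says that $P_1G_{11}=P_2G_{21}=I_K$ and $P_1G_{12}=P_2G_{22}$. Doing the same with $\Phi_2$, we obtain
\begin{align}
P_j\,[\,G_{j1},\,G_{j2}\,]=[\,I_K,\,A\,],\qquad Q_j\,[\,G_{j1},\,G_{j2}\,]=[\,B,\,I_K\,],
\end{align}
where the $K\times K$ matrices $A,B$ do not depend on $j$. Both $I_K+tB$ and $A+tI_K$ are invertible for all but finitely many $t\in\C$. For any such $t$, a solution of \eqref{eq:goal} is
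\[
D_j=P_j+tQ_j,\qquad E_1=U_1(I_K+tB)^{-1},\qquad E_2=U_2(A+tI_K)^{-1}.\qedhere
\]
\end{proof}

We apply the criterion to a repetition code. Let $m=\lceil K/3\rceil$ and $r=3m-K\in\{0,1,2\}$. By \eqref{eq:K},
\begin{align}\label{eq:count}
r\le m\le\min\{M_1,M_2,N_1,N_2\},\qquad 3m-r\le N_1+N_2.
\end{align}
Each transmitter uses only $m$ antennas, so we take $M_1=M_2=m$ for the rest of this subsection. The \emph{tail} $\tau(x)$ of $x\in\C^m$ is the vector of its last $r$ coordinates, which is empty if $r=0$. In the third channel use, each transmitter repeats one of its earlier tails. Its codewords $(x(1),x(2),x(3))\in\C^{3m}$ form the subspace
\begin{align}\label{eq:code}
\mathcal{C}_1=\{x:\tau(x(3))=\tau(x(2))\}\ \text{ at Tx-}1,\qquad
\mathcal{C}_2=\{x:\tau(x(3))=\tau(x(1))\}\ \text{ at Tx-}2.
\end{align}
Both have dimension $3m-r=K$. Let the columns of $U_i$ be a fixed basis of $\mathcal{C}_i$. Then $\Phi_1$ has full column rank if and only if the equations
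\begin{align}\label{eq:kernel}
\tilde H_{11}(\nu)a(\nu)+\tilde H_{12}(\nu)b(\nu)=0,\qquad
\tilde H_{21}(\nu)a'(\nu)+\tilde H_{22}(\nu)b(\nu)=0,
\end{align}
for $\nu=1,2,3$, have no nonzero solution with $a,a'\in\mathcal{C}_1$ and $b\in\mathcal{C}_2$.

\begin{lemma}[A Full-Rank Realization]\label{lem:witness}
There are matrices $F,F'$ such that $\Phi_1$ has full column rank when $(\tilde H(1),\tilde H(2),\tilde H(3))=(F,F,F')$.
\end{lemma}

\begin{proof}
First consider \eqref{eq:kernel} for a single channel use, with unknowns $a,a',b\in\C^m$. Set aside the tail of any one of these three vectors. Give each of the other $3m-r$ coordinates its own receive antenna: those of $a$ at Rx-$1$, those of $a'$ at Rx-$2$, and those of $b$ wherever antennas remain. This is possible by \eqref{eq:count}. Connect each assigned antenna with gain $1$ to the transmit antenna that carries its coordinate, and set all other gains to $0$. The equations then say exactly that these $3m-r$ coordinates vanish. Call this channel matrix $S_a$, $S_{a'}$, or $S_b$, according to the tail that was set aside.

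Now consider two properties of a channel matrix:
\begin{enumerate}
\item[(i)] the only solution with $\tau(b)=0$ is zero;
\item[(ii)] the only solution with $\tau(a)=0$ is zero.
\end{enumerate}
Each says that a matrix depending linearly on the channel has full column rank. The first holds at $S_b$ and the second at $S_a$, so each of these two matrices has a maximal minor that is a nonzero polynomial. Choose $F$ at which neither minor vanishes, and let $F'=S_{a'}$.

Suppose that $a,a'\in\mathcal{C}_1$ and $b\in\mathcal{C}_2$ solve \eqref{eq:kernel} for $(F,F,F')$. In channel use $3$, everything vanishes except possibly $\tau(a'(3))$. By \eqref{eq:code}, $\tau(b(1))=0$ and $\tau(a(2))=0$. By (i) and (ii), everything vanishes in channel uses $1$ and $2$. Finally, $\tau(a'(3))=\tau(a'(2))=0$.
\end{proof}

By Lemma~\ref{lem:witness}, some maximal minor $p$ of $\Phi_1$, viewed as a polynomial in the three effective channel matrices, satisfies $p(F,F,F')\neq0$. In the time-varying case, the arguments of $p(H(1),H(2),\overline{H(3)})$ are independent and have no atoms. In the time-invariant case, $p(H,H,\overline{H})$ is a nonzero polynomial in $X=\Re H$ and $Y=\Im H$, because $(X,Y)\mapsto(X+\mathrm{i}Y,X-\mathrm{i}Y)$ is an invertible linear substitution. In both cases, $\Phi_1$ has full column rank almost surely.

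Interchanging the two transmitters and, at the same time, the first two channel uses preserves the code \eqref{eq:code} and the channel distribution. It also exchanges the rank conditions on $\Phi_1$ and $\Phi_2$. So $\Phi_2$ has full column rank almost surely as well, and Lemma~\ref{lem:rank} gives $\ACDoF(\mathcal{H})\ge K/3=d^\star$ almost surely.

\subsection{Proof of Converse}

For a generic channel, almost surely every $H(\nu)$ has full rank. The next lemma therefore completes the proof of Theorem~\ref{thm:mimo}.

\begin{lemma}[Outer Bound]\label{lem:converse}
If every $H(\nu)$ has full rank, then $\ACDoF(\mathscr{H})\le d^\star$.
\end{lemma}

\begin{proof}
Let $(K,N)$ be feasible, and put $n=\max\{M_1+M_2,N_1+N_2\}$. By symmetry, it suffices to show that $K\le NM_1$, $K\le NN_1$, and $3K\le Nn$.

\emph{Normalization.} Complete each $H(\nu)$ to an invertible $n\times n$ matrix by appending rows or columns. Regard these as extra antennas at Rx-$2$ or Tx-$2$, which the code leaves unused. With $x=(x_1,x_2)$ and $y=(y_1,y_2)$, we then have $y=\mathsf{H}x+z$ for an invertible $Nn\times Nn$ matrix $\mathsf{H}$ that does not depend on $\rho$. Multiply all sources, signals, noises, and estimates by $\sqrt{\rho}$. Now $z\sim\CN(0,I)$, the MSE is $O(1)$, and $x$ and $y$ have second moments $O(\rho)$. Since the sources are Gaussian, both $h(f)$ and $h(s_1\mid f)$ equal $K\log\rho+O(1)$.

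\emph{Noise splitting.} Fix $0<\epsilon<1/\|\mathsf{H}\|$. Let $g=(g_1,g_2)\sim\CN(0,\epsilon^2I)$ and $z'\sim\CN(0,I-\epsilon^2\mathsf{H}\mathsf{H}^\dagger)$ be independent of each other and of the sources. Since $\mathsf{H}g+z'\sim\CN(0,I)$, we may take this vector to be $z$. Then
\begin{align}
y=\mathsf{H}w+z',\qquad w=(w_1,w_2),\qquad w_i=x_i+g_i.
\end{align}
Each of $y$ and $w$ is a signal of finite power plus independent white Gaussian noise, so all entropies and mutual informations below are finite.

The triple $(s_2,g_2,z')$ is independent of $(s_1,w_1)$. Together with $w_1$, it determines $y_1$, and hence the estimate $\hat f_1-s_2$ of $s_1$, whose error is $\hat f_1-f$. Thus \eqref{eq:maxent} gives
\begin{align}\label{eq:small}
h(f\mid y_j)\lesssim0,\qquad h(s_1\mid w_1)=h(s_1\mid w_1,s_2,g_2,z')\lesssim0.
\end{align}

\emph{Entropy count.} Expanding $I(f;y_j)$ and $I(s_1;w_1\mid f)$ in two ways each and using \eqref{eq:small}, we get
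\begin{align}
h(y_j)-h(y_j\mid f)&=h(f)-h(f\mid y_j)\gtrsim K\log\rho,\qquad j\in\{1,2\},\label{eq:two}\\
h(w_1\mid f)-h(g_1)&=h(s_1\mid f)-h(s_1\mid w_1,f)\gtrsim K\log\rho.\label{eq:w}
\end{align}
Moreover, $z'$ is independent of $(w,f)$, and $h(w_2\mid w_1,f)\ge h(w_2\mid w_1,f,s_2)=h(g_2)$. Therefore
\begin{align}
h(y_1\mid f)+h(y_2\mid f)&\ge h(y\mid f,z')=h(w\mid f)+2\log|\det\mathsf{H}|\notag\\
&\ge h(w_1\mid f)+h(g_2)+2\log|\det\mathsf{H}|\gtrsim K\log\rho,\label{eq:third}
\end{align}
where the last step is \eqref{eq:w}. By \eqref{eq:maxent}, a vector in $\C^k$ with second moment $O(\rho)$ has entropy $\lesssim k\log\rho$. Hence
\begin{align*}
Nn\log\rho&\gtrsim h(y_1)+h(y_2)\gtrsim3K\log\rho&&\text{by \eqref{eq:two} and \eqref{eq:third}},\\
NM_1\log\rho&\gtrsim h(w_1)\gtrsim K\log\rho&&\text{by \eqref{eq:w}},\\
NN_1\log\rho&\gtrsim h(y_1)\gtrsim K\log\rho&&\text{by \eqref{eq:two} and }h(y_1\mid f)\ge h(z_1).
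\end{align*}
Letting $\rho\to\infty$ gives the three bounds.
\end{proof}

\section{SISO Network: Proof of Theorem~\ref{thm:siso}}\label{sec:siso}

\subsection{Proof of Achievability}

Conjugating the signals in channel use $\nu$ replaces $\gamma(\nu)$ by its conjugate. Choose the channel uses to be conjugated so that the effective ratios $\tilde\gamma(1),\tilde\gamma(2)$ lie above the real axis and $\tilde\gamma(3)$ lies below it. Use the code \eqref{eq:code} with $K=2$ and $m=r=1$.

Equations \eqref{eq:kernel} say that $a(\nu)$ is a fixed nonzero multiple of $b(\nu)$ and that $a'(\nu)=\tilde\gamma(\nu)a(\nu)$. Since $a(2)=a(3)$, $a'(2)=a'(3)$, and $\tilde\gamma(2)\ne\tilde\gamma(3)$, everything vanishes in channel uses $2$ and $3$. Then $b(1)=b(3)=0$, so everything vanishes in channel use $1$. Thus $\Phi_1$ has full column rank. Symmetrically, so does $\Phi_2$, because $\tilde\gamma(1)\ne\tilde\gamma(3)$. By Lemma~\ref{lem:rank}, the pair $(2,3)$ is feasible.

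\subsection{Proof of Converse}

Each $H(\nu)$ is invertible because $\gamma(\nu)\neq1$. Lemma~\ref{lem:converse} gives $\ACDoF(\mathscr{H})\le2/3$.

\section{Conclusion}

The AirComp DoF formula of \cite{DSJ} was obtained from a rank criterion, a repetition code, and a splitting of the noise. The criterion also displays the terms of the formula. Over $N$ channel uses, each block $G_{ji}$ must have rank $K$, which requires $K\le N\min\{M_i,N_j\}$. The $3K$ columns of $\Phi_1$ must be independent, which requires $3K\le N(N_1+N_2)$. For generic channels and $N=3$ these counts can be met, and transposition supplies the term $M_1+M_2$. The converse shows that no code, linear or not, does better on any full-rank channel.

\end{document}
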